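\documentclass[11pt]{amsart}

\usepackage{mathtools,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\mre}{Re}
\DeclareMathOperator{\mim}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}

\title[The best uniform bound for diagonal restriction]{The best uniform bound for Rudin's diagonal restriction operator on $H^p$ of the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $p$th power of the norm of Rudin's diagonal restriction operator from $H^p$ of the bidisc to the Bergman space $A^p$ is at most $\pi/2$ for every $0<p<\infty$, and that no smaller constant works for all $p$. For $0<p<2$, where the operator is not contractive, we give explicit upper and lower bounds that agree at both ends of the interval. The best uniform constant is $2\pi/(3\sqrt3)$ for the tridisc and $1+1/(2d)+O(d^{-2})$ in dimension $d$. The proofs use sub-mean value inequalities on analytic discs and test functions adapted to the affine group.
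\end{abstract}

\maketitle

\section{Introduction}

Throughout, $m$ is arc length on the unit circle $\T$ and $\mu$ is area on the unit disc $\D$, both normalized to have mass $1$, and $m_d$ is the product of $d$ copies of $m$. For $0<p<\infty$, an analytic function $f$ in $\D^d$ lies in the Hardy space $H^p(\D^d)$ when
\[\|f\|_{H^p(\D^d)}^p \coloneqq \sup_{0<r<1}\int_{\T^d}|f(r\zeta)|^p\,dm_d(\zeta)\]
is finite. The Bergman space $A^p(\D)$ is the subspace of analytic functions in $L^p(\mu)$. Set $Df(w)\coloneqq f(w,w)$, and let $N_p$ be the smallest constant such that
\[\|Df\|_{A^p(\D)}^p\le N_p\|f\|_{H^p(\D^2)}^p\]
for all $f$ in $H^p(\D^2)$. Brevig, G\'omez-Serrano, Ortega-Cerd\`a, and Seip \cite{BGOS} recently proved that $N_p=1$ for $2\le p<\infty$, and they noted that $N_p>1$ for $0<p<2$. Our main result covers all exponents.

\begin{theorem}\label{thm:main}
If $0<p<\infty$ and $f$ is in $H^p(\D^2)$, then
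\[\|Df\|_{A^p(\D)}^p\le\frac{\pi}{2}\|f\|_{H^p(\D^2)}^p,\]
and $\pi/2$ is the smallest constant that works for all $p$. More precisely, if $0<p\le2$, then
\begin{equation}\label{eq:main}
\frac{\pi}{2}\left(\int_\T|\mre\zeta|^{2/p}\,dm(\zeta)\right)^{p/2}\le N_p\le\min\left(\frac{\pi}{2},\,\frac{8p^{p/2}}{(2+p)^{1+p/2}}\right).
\end{equation}
\end{theorem}

Both bounds in \eqref{eq:main} tend to $\pi/2$ as $p\to0^+$, and both equal $1$ at $p=2$. Their derivatives at $p=2$ are nonzero, so $N_p-1$ is comparable to $2-p$ for $0<p<2$. For $p=1$ they read $\pi/(2\sqrt2)\le N_1\le 8/(3\sqrt3)$. We do not determine $N_p$ exactly for any single $p<2$.

The identity $N_2=1$ goes back to Rudin \cite[Exercise~3.4.4(e)]{Rudin}, and the finiteness of $N_p$ to Duren--Shields \cite{DS} and Horowitz--Oberlin \cite{HO}. The lower bound in \cite{BGOS} comes from $z_1+z_2$, and it tends to $1$ as $p\to0^+$. Homogeneous polynomials of large degree, used as in \cite[Section~4.1]{BGOS}, give $N_p\ge2\mathscr C_p/p$, where $\mathscr C_p$ is the point evaluation constant of the Paley--Wiener space $PW^p$. One might guess that equality holds for $p\le2$. We will see that this is false for every $1\le p<2$ and for all small $p$.

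The constant $1$ can be kept for all $p$ if the zeros of $f$ are taken into account. When $Df(w)\neq0$, set
\[B_f(w)\coloneqq\prod_{f(w,v)=0}\left|\frac{w-v}{1-\overline vw}\right|,\]
where $v$ runs through the zeros of $f(w,\cdot)$ in $\D$, counted with multiplicity.

\begin{theorem}\label{thm:blaschke}
If $0<p<\infty$, $f$ is in $H^p(\D^2)$, and $Df\not\equiv0$, then
\[\int_\D|Df(w)|^p\,B_f(w)^{2-p}\,d\mu(w)\le\|f\|_{H^p(\D^2)}^p.\]
\end{theorem}

Since $B_f\le1$, this strengthens the inequality of \cite[Theorem~1.1]{BGOS} for $p>2$.

We now describe how the constant $\pi/2$ arises. The argument of \cite{BGOS} rests on a fourth-order differential inequality for $|f|^p$ that breaks down at the zeros of $f$ when $p<2$. We use only that $\log|f|^p$ is plurisubharmonic.

\begin{lemma}\label{lem:psh}
If $u\ge0$ is continuous on the closed bidisc and $\log u$ is plurisubharmonic in $\D^2$, then
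\[\int_\D Du\,d\mu\le\frac{\pi}{2}\int_{\T^2}u\,dm_2.\]
\end{lemma}

The proof applies a weighted sub-mean value inequality on the M\"obius images of the disc $\{(z,-z):z\in\D\}$. This antipodal configuration was suggested by the extremal measure for Kolmogorov's inequality, found by Davis \cite{Davis} (see also \cite{Baernstein}).

For the lower bound, note that both sides of Lemma~\ref{lem:psh} are linear in $u$. It is therefore natural to average over the affine group of the upper half-plane, and to look for test functions that are homogeneous under this group. We construct such a function with values in a Hilbert space, and return to scalar functions by Gaussian averaging.

\subsection*{Organization}
Theorems~\ref{thm:main} and~\ref{thm:blaschke} are proved in Section~\ref{sec:proof}. Section~\ref{sec:polydisc} treats the polydisc. Section~\ref{sec:applications} contains applications to vector-valued functions and to Paley--Wiener spaces.

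\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:blaschke}}\label{sec:proof}

Let $\HH$ be the upper half-plane and let $\tau(s)\coloneqq(s-i)/(s+i)$, which maps $\HH$ onto $\D$. Maps of one variable act on vectors coordinatewise.

\begin{proof}[Proof of Lemma~\ref{lem:psh}]
Set $U(s)\coloneqq u(\tau(s))\,|\tau'(s_1)\tau'(s_2)|$, so that
\[\int_{\T^2}u\,dm_2=\frac1{4\pi^2}\int_{\R^2}U\,dx_1dx_2\quad\text{and}\quad\int_\D Du\,d\mu=\frac1\pi\int_\HH DU(x+iy)\,dx\,dy.\]
Fix $x+iy$ in $\HH$ and consider
\[V(\lambda)\coloneqq U\Big(x+y\lambda,\,x-\frac y\lambda\Big)\frac{|\lambda+i|^2}{|\lambda|}.\]
The function $\log V$ is subharmonic in $\HH$, and hence so is $V$. Since $U(s)\le C|s_1+i|^{-2}|s_2+i|^{-2}$, we see that $V$ extends continuously to the closed half-plane and tends to $0$ at $0$ and at $\infty$. Thus $V(i)$ is at most the Poisson integral of $V$ at $i$, that is,
\[4\,DU(x+iy)\le\frac1\pi\int_\R U\Big(x+yt,\,x-\frac yt\Big)\frac{dt}{|t|}.\]
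The map $(x,y)\mapsto(x+yt,x-y/t)$ has Jacobian $(1+t^2)/|t|$. It takes $\HH$ onto $\{x_1>x_2\}$ if $t>0$ and onto $\{x_1<x_2\}$ if $t<0$. By Tonelli's theorem,
\[\int_\HH DU\,dx\,dy\le\frac1{4\pi}\int_0^\infty\frac{dt}{1+t^2}\int_{\R^2}U\,dx_1dx_2=\frac18\int_{\R^2}U\,dx_1dx_2.\qedhere\]
\end{proof}

The second upper bound in \eqref{eq:main} and Theorem~\ref{thm:blaschke} both reduce to inequalities in one variable. Let $P(w,\zeta)\coloneqq(1-|w|^2)/|\zeta-w|^2$. We use the following form of Green's formula \cite[Lemma~2.1(b)]{BGOS}, which extends the local Douglas formula of Richter and Sundberg \cite{RS}: if $\varphi$ is $C^2$ near the closed disc and $\zeta$ is on $\T$, then
\begin{equation}\label{eq:green}
\int_\T\varphi\,dm=\frac14\int_\D P(w,\zeta)\,\Delta\big(|w-\zeta|^2\varphi(w)\big)\,d\mu(w).
\end{equation}
We write $q\coloneqq p/2$ and
\[\Lambda_p\coloneqq\frac{4q^q}{(1+q)^{1+q}}=\frac{8p^{p/2}}{(2+p)^{1+p/2}}.\]

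\begin{lemma}\label{lem:onevar}
Let $h\not\equiv0$ be in $H^p(\D)$ and let $\zeta$ be on $\T$.
\begin{enumerate}
\item[(a)] If $0<p<\infty$, then
\[\int_\D P(w,\zeta)\,|h(w)|^{p-2}\,\big|h(w)+q(w-\zeta)h'(w)\big|^2\,d\mu(w)\le\|h\|_{H^p(\D)}^p.\]
\item[(b)] If $0<p\le2$, then
\[\int_\D P(w,\zeta)\,\Big|h(w)+\frac{2q}{1+q}(w-\zeta)h'(w)\Big|^p\,d\mu(w)\le\Lambda_p\|h\|_{H^p(\D)}^p.\]
\end{enumerate}
\end{lemma}

\begin{proof}
By dilation and Fatou's lemma, we may assume that $h$ is analytic near the closed disc. For $\varepsilon>0$, set $\varphi\coloneqq(|h|^2+\varepsilon)^q$ and $X\coloneqq(w-\zeta)\,\partial\varphi/\varphi$, where $\partial$ is the Wirtinger derivative. As $\log\varphi$ is subharmonic, we have $\partial\overline\partial\varphi\ge|\partial\varphi|^2/\varphi$, and so
\[\tfrac14\Delta\big(|w-\zeta|^2\varphi\big)=\varphi+2\mre\big((w-\zeta)\partial\varphi\big)+|w-\zeta|^2\partial\overline\partial\varphi\ge\varphi\,|1+X|^2.\]
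Hence \eqref{eq:green} gives
\begin{equation}\label{eq:I1}
\int_\D P(w,\zeta)\,\varphi\,|1+X|^2\,d\mu\le\int_\T\varphi\,dm.
\end{equation}
Off the zeros of $h$, we have $X\to q(w-\zeta)h'/h$ as $\varepsilon\to0^+$. Fatou's lemma yields (a).

For (b), write $w=\zeta(1-re^{i\theta})$ with $|\theta|<\pi/2$ and $0<r<2\cos\theta$. In these coordinates $rP=2\cos\theta-r$ and $\varphi\,(1+2\mre X)=\partial_r(r\varphi)$. Integration by parts in $r$ shows that
\begin{equation}\label{eq:I2}
\int_\D P(w,\zeta)\,\varphi\,(1+2\mre X)\,d\mu=\int_\D\varphi\,d\mu\ge0.
\end{equation}
Set $Y\coloneqq|1+2X/(1+q)|^2$. Expanding the squares and using the weighted arithmetic--geometric mean inequality, we find that
\[|1+X|^2-\frac{1-q}2(1+2\mre X)=\frac{1+q}4\left(q\cdot\frac{(1+q)Y}{q}+(1-q)\right)\ge\frac{Y^q}{\Lambda_p}.\]
Multiply by $P\varphi$, integrate, and use \eqref{eq:I1} and \eqref{eq:I2}. Then let $\varepsilon\to0^+$.
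\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blaschke}]
Fix $0<r<1$ and set $F(z)\coloneqq f(z_1,rz_2)$ and $g\coloneqq F+q(z_1-z_2)\partial_1F$. (The same auxiliary function appears in the proof of \cite[Lemma~2.5]{BGOS}.) Suppose that $DF(w)\ne0$. Both $F(w,\cdot)$ and $g(w,\cdot)$ are analytic near the closed disc and take the value $DF(w)$ at $w$. By the Poisson--Jensen formula,
\begin{align*}
\int_\T P(w,\zeta)\log|F(w,\zeta)|\,dm(\zeta)&=\log|DF(w)|-\log B_F(w),\\
\int_\T P(w,\zeta)\log|g(w,\zeta)|\,dm(\zeta)&\ge\log|DF(w)|.
\end{align*}
Jensen's inequality therefore gives
\[|DF(w)|^pB_F(w)^{2-p}\le\int_\T P(w,\zeta)\,|F(w,\zeta)|^{p-2}|g(w,\zeta)|^2\,dm(\zeta).\]
We integrate in $w$ and apply Lemma~\ref{lem:onevar}~(a) to $h=f(\cdot,r\zeta)$, which vanishes identically for at most finitely many $\zeta$. The result is
\[\int_{\{DF\neq0\}}|DF|^pB_F^{2-p}\,d\mu\le\int_\T\|f(\cdot,r\zeta)\|_{H^p(\D)}^p\,dm(\zeta)\le\|f\|_{H^p(\D^2)}^p.\]
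If $Df(w)\neq0$, then the zeros $v$ of the $H^p$ function $f(w,\cdot)$ satisfy the Blaschke condition. The zeros of $F(w,\cdot)$ in $\D$ are the points $v/r$ with $|v|<r$, and $1-|v/r|\le1-|v|$. Hence $\log B_F(w)\to\log B_f(w)$ as $r\to1^-$, by dominated convergence. Fatou's lemma completes the proof.
\end{proof}

We turn to the lower bound. The next two lemmas will be needed again, so we state them in $d\ge2$ variables. Set $D_df(w)\coloneqq f(w,\ldots,w)$ and $d\mu_d\coloneqq(d-1)(1-|w|^2)^{d-2}d\mu$, and let $N_{p,d}$ be the smallest constant such that
\[\int_\D|D_df|^p\,d\mu_d\le N_{p,d}\|f\|_{H^p(\D^d)}^p.\]
The first lemma is the classical argument of Marcinkiewicz and Zygmund \cite{MZ}.

\begin{lemma}\label{lem:gauss}
Let $f_1,f_2,\ldots$ be bounded analytic functions in $\D^d$, extended to $\T^d$ by radial limits. If $u=(\sum_n|f_n|^2)^{p/2}$, then
\[\int_\D D_du\,d\mu_d\le N_{p,d}\int_{\T^d}u\,dm_d.\]
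\end{lemma}

\begin{proof}
By monotone convergence, we may assume that the sum is finite. If $\xi_n$ are independent standard complex Gaussians, then $\mathbb E|\sum_n\xi_nf_n|^p=\mathbb E|\xi_1|^p\,u$. Apply the definition of $N_{p,d}$ to $\sum_n\xi_nf_n$ and take expectations.
\end{proof}

Write $\one\coloneqq(1,\ldots,1)$. Under $\tau$, the measures $m$ and $\mu_d$ correspond to
\[\frac{dx}{\pi(1+x^2)}\qquad\text{and}\qquad\frac{(d-1)4^{d-1}}{\pi}\,\frac{y^{d-2}\,dx\,dy}{|x+iy+i|^{2d}}.\]
Suppose that $U\ge0$ is defined on $\HH^d\cup\R^d$ and that $U(s+a\one)=U(s)$ for all real $a$. Then $u=U\circ\tau^{-1}$ satisfies
\begin{align}
\int_{\T^d}u\,dm_d&=\int_{\R^{d-1}}U(t,0)\,W(t)\,dt,\label{eq:bdry}\\
\int_\D D_du\,d\mu_d&=(d-1)(4\pi)^{d-1}W(0)\int_0^\infty\frac{U(iy\one)\,y^{d-2}}{(1+y)^{2d-1}}\,dy,\label{eq:diag}
\end{align}
where
\[W(t)\coloneqq\frac1{\pi^d}\int_\R\prod_{j=1}^{d-1}\frac1{1+(a+t_j)^2}\,\frac{da}{1+a^2}.\]
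H\"older's inequality shows that $W(t)\le W(0)$. Keeping only the factor with the largest $|t_j|$, we also get $W(t)\le C|t|^{-2}$.

We call a pair of Borel functions $U\colon\HH^d\to[0,\infty)$ and $U^\ast\colon\R^d\to[0,\infty]$ \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(i)] $U(a\one+bs)=b^{1-d}U(s)$ for $a$ in $\R$ and $b>0$, and likewise for $U^\ast$.
\item[(ii)] $U(s)\le C(\min_j\mim s_j)^{1-d}$, and $U(x+i\varepsilon\one)\le U^\ast(x)$ for $x$ in $\R^d$ and $\varepsilon>0$.
\item[(iii)] The integral $\beta$ of $U^\ast(\theta,0)$ over the unit sphere of $\R^{d-1}$ is positive and finite. For $d=2$, this means that $\beta=U^\ast(1,0)+U^\ast(-1,0)$.
\end{enumerate}
For such a pair, we set $u_\varepsilon(z)\coloneqq U(\tau^{-1}(z)+i\varepsilon\one)$.

\begin{lemma}\label{lem:transfer}
If $(U,U^\ast)$ is admissible and $\int_\D D_du_\varepsilon\,d\mu_d\le M\int_{\T^d}u_\varepsilon\,dm_d$ for every $\varepsilon>0$, then
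\begin{equation}\label{eq:transfer}
M\ge(d-1)(4\pi)^{d-1}\frac{U(i\one)}{\beta}.
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:bdry} and \eqref{eq:diag} to $U(\cdot+i\varepsilon\one)$. In \eqref{eq:bdry}, the region $|t|<\varepsilon$ contributes $O(1)$ by the first part of (ii). Elsewhere we bound $U$ by $U^\ast$ and use polar coordinates. The region $|t|>1$ contributes $O(1)$ by the decay of $W$, and the region $\varepsilon\le|t|\le1$ contributes at most $W(0)\beta\log(1/\varepsilon)$. The integral on the right of \eqref{eq:diag} equals
\[U(i\one)\int_0^\infty\frac{y^{d-2}\,dy}{(y+\varepsilon)^{d-1}(1+y)^{2d-1}}=U(i\one)\log\frac1\varepsilon+O(1).\]
Divide by $\log(1/\varepsilon)$ and let $\varepsilon\to0^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the upper bounds, we may assume that $f$ is analytic near the closed bidisc. Lemma~\ref{lem:psh} with $u=|f|^p$ gives $N_p\le\pi/2$. If $p\le2$, set $g\coloneqq f+\frac{2q}{1+q}(z_1-z_2)\partial_1f$. Since $Dg=Df$, subharmonicity in the second variable gives
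\[|Df(w)|^p\le\int_\T P(w,\zeta)\,|g(w,\zeta)|^p\,dm(\zeta).\]
Integrating in $w$ and applying Lemma~\ref{lem:onevar}~(b) to $f(\cdot,\zeta)$, we get $N_p\le\Lambda_p$.

For the lower bound, set $\nu\coloneqq2/p$ and
\[j(t)\coloneqq\Gamma(1+\nu/2)\,(2/t)^{\nu/2}J_{\nu/2}(t),\]
where $J_\alpha$ is the Bessel function. (This is the normalized reproducing kernel at the origin of a homogeneous de Branges space; see \cite{HV}.) The function $j$ is entire and even, $j(0)=1$, and $|j(t)|\le e^{|\mim t|}$ by Poisson's integral. Define
\[F(s)(\lambda)\coloneqq\lambda^{(\nu-1)/2}e^{i\lambda(s_1+s_2)}j\big(\lambda(s_1-s_2)\big),\qquad\lambda>0.\]
We have $|F(s)(\lambda)|\le\lambda^{(\nu-1)/2}e^{-2\lambda\min_k\mim s_k}$, so $F$ is an analytic map from $\HH^2$ to $L^2(0,\infty)$. Let $U(s)\coloneqq\|F(s)\|_{L^2}^p$, and define $U^\ast$ on $\R^2$ by the same formula. Conditions (i) and (ii) are immediate. Since $\int_0^\infty J_{\nu/2}(\lambda)^2\,d\lambda/\lambda=1/\nu$ (see \cite[Section~13.42]{Watson}), we have
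\[U(i,i)=\frac{\Gamma(\nu)^{1/\nu}}{4}\qquad\text{and}\qquad\beta=4\left(\frac{\Gamma(1+\nu/2)^2}{\nu}\right)^{1/\nu}.\]
Expanding $F$ in an orthonormal basis and using Lemma~\ref{lem:gauss}, we see that Lemma~\ref{lem:transfer} applies with $M=N_p$. Hence
\[N_p\ge\frac\pi4\left(\frac{\Gamma(1+\nu)}{\Gamma(1+\nu/2)^2}\right)^{1/\nu}=\frac\pi2\left(\int_\T|\mre\zeta|^\nu\,dm(\zeta)\right)^{1/\nu}.\]
The right-hand side tends to $\pi/2$ as $p\to0^+$.
\end{proof}

\section{Extension to the polydisc}\label{sec:polydisc}

It is shown in \cite[Theorems~3.1 and~3.2]{BGOS} that $N_{p,d}=1$ for $p\ge2$. We study $M_d\coloneqq\sup_{0<p<\infty}N_{p,d}$, which equals $\pi/2$ for $d=2$. For $d\ge3$, set $S\coloneqq\zeta_1+\cdots+\zeta_{d-2}$ and
\[K_d\coloneqq\frac d{2\pi}\int_{\T^{d-2}}|S|\sqrt{(4-|S|^2)_+}\,dm_{d-2}(\zeta).\]
In particular, $K_3=3\sqrt3/(2\pi)$ and $K_4=8/\pi^2$.

\begin{theorem}\label{thm:poly}
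If $d\ge3$, then
\begin{equation}\label{eq:poly}
\frac{(1+d^{-1})(1-d^{-2})^d}{K_{d+1}}\le M_d\le\frac1{K_d}.
\end{equation}
Moreover,
\[M_3=\frac{2\pi}{3\sqrt3}\qquad\text{and}\qquad M_d=1+\frac1{2d}+O(d^{-2})\quad\text{as }d\to\infty.\]
\end{theorem}

We do not know the exact value of $M_d$ for $d\ge4$.

The antipodal pairs of Lemma~\ref{lem:psh} will be replaced by configurations with sum zero. Let $\Omega$ be the set of points in $\T^d$ with distinct coordinates, let $\Sigma\coloneqq\{\eta\in\Omega:\eta_1+\cdots+\eta_d=0\}$, and let $\psi_w(z)\coloneqq(z+w)/(1+\overline wz)$. Recall that
\begin{equation}\label{eq:cov}
P\big(\psi_w(v),\psi_w(\xi)\big)\,|\psi_w'(\xi)|=P(v,\xi)
\end{equation}
for $v$ in $\D$ and $\xi$ on $\T$.

Fix $\zeta$ in $\Omega$. The function $-\log P(\cdot,\zeta_j)$ is convex along hyperbolic geodesics, and strictly so along those that do not end at $\zeta_j$. Since $d\ge3$, the product $\prod_jP(w,\zeta_j)$ is therefore strictly log-concave along every geodesic, and it is $O((1-|w|)^{d-2})$. It thus has exactly one critical point $b(\zeta)$, where it attains its maximum. This is the conformal barycenter of Douady and Earle \cite{DE}. Differentiating at the origin and using \eqref{eq:cov}, we see that $b(\zeta)=w$ if and only if $\psi_w^{-1}(\zeta)$ is in $\Sigma$. Hence $(w,\eta)\mapsto\psi_w(\eta)$ is a bijection from $\D\times\Sigma$ onto $\Omega$. Cantarella and Schumacher \cite{CS} used this change of variables to sample random polygons. We derive the form that we need.

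\begin{lemma}\label{lem:bary}
If $d\ge3$, then there is a measure $\sigma$ on $\Sigma$ of total mass $(d-1)K_d$, invariant under $\eta\mapsto\lambda\eta$ for $\lambda$ on $\T$, such that
\[\int_{\T^d}u\,dm_d=\int_\D\int_\Sigma u(\psi_w(\eta))\prod_{j=1}^d|\psi_w'(\eta_j)|\,d\sigma(\eta)\,\frac{d\mu(w)}{(1-|w|^2)^2}\]
for every Borel function $u\ge0$.
\end{lemma}

\begin{proof}
Write $\eta_j=e^{i\theta_j}$ and use the Euclidean metric in $\theta$. The set $\Sigma$ is a submanifold of codimension $2$, with surface measure $d\omega$. Its normal space is spanned by the vectors $(\cos\theta_j)_j$ and $(\sin\theta_j)_j$, which span a parallelogram of area
\[A\coloneqq\Big(\sum_{j<k}\sin^2(\theta_j-\theta_k)\Big)^{1/2}>0.\]
To first order in $w$, the map $\psi_w$ changes $\theta_j$ by $2(\mim w\cos\theta_j-\mre w\sin\theta_j)$. The Jacobian of $(w,\eta)\mapsto\psi_w(\eta)$ at $(0,\eta)$ is therefore $4A$. For general $w$, we have $\psi_{w+h}=\psi_w\circ\psi_v\circ\varrho_h$, where $v=h/(1-|w|^2)+O(|h|^2)$ and $\varrho_h$ is a rotation with $\varrho_0$ the identity. Rotations preserve $\Sigma$, so the Jacobian at $(w,\eta)$ is
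\[\frac{4A}{(1-|w|^2)^2}\prod_{j=1}^d|\psi_w'(\eta_j)|.\]
This proves the formula with $d\sigma=4\pi(2\pi)^{-d}A\,d\omega$.

To find the mass of $\sigma$, write $A=\sum_{j<k}\sin^2(\theta_j-\theta_k)/A$. The projection of $\Sigma$ that forgets $\theta_j$ and $\theta_k$ has Jacobian $|\sin(\theta_j-\theta_k)|/A$. Let $S$ be the sum of the remaining $d-2$ points. If $|S|>2$, then $\eta_j+\eta_k=-S$ has no solution. If $0<|S|<2$, then it has two, and both satisfy $2|\sin(\theta_j-\theta_k)|=|S|\sqrt{4-|S|^2}$. Outside a null set of $\T^{d-2}$, the resulting points have distinct coordinates. The area formula now gives
\[\int_\Sigma A\,d\omega=\binom d2(2\pi)^{d-2}\int_{\T^{d-2}}|S|\sqrt{(4-|S|^2)_+}\,dm_{d-2},\]
so $\sigma(\Sigma)=(d-1)K_d$.
\end{proof}

The lower bounds come from suprema of zero-free functions.

\begin{lemma}\label{lem:sup}
Let $k_w$, for $w$ in $\HH$, be zero-free analytic functions in $\HH^d$ that depend continuously on $w$. If $U=\sup_w|k_w|$ and $(U,U^\ast)$ is admissible, then \eqref{eq:transfer} holds with $M=M_d$.
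\end{lemma}

\begin{proof}
Let $(w_n)$ be dense in $\HH$ and set $g_n(z)\coloneqq k_{w_n}(\tau^{-1}(z)+i\varepsilon\one)$. These functions are bounded and zero-free in $\D^d$, so they have bounded analytic powers $g_n^{1/p}$. We have
\[\max_{n\le L}|g_n|\le\Big(\sum_{n\le L}|g_n^{1/p}|^2\Big)^{p/2}\le L^{p/2}\max_{n\le L}|g_n|.\]
Apply Lemma~\ref{lem:gauss}, let $p\to0^+$, and then let $L\to\infty$. This verifies the hypothesis of Lemma~\ref{lem:transfer} with $M=M_d$.
\end{proof}

We will also use that
\begin{equation}\label{eq:triangle}
|\xi_1-\xi_2|\mim w\le|w-\xi_1|\,|w-\xi_2|
\end{equation}
for real $\xi_1,\xi_2$ and $w$ in $\HH$. Indeed, the left-hand side is twice the area of the triangle with these vertices.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
We begin with the upper bound. Let $u=|f|^p$ with $f$ analytic near the closed polydisc. For fixed $w$ and $\eta$, the function
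\[\lambda\mapsto u(\psi_w(\lambda\eta))\prod_{j=1}^d|\psi_w'(\lambda\eta_j)|\]
is subharmonic, and it takes the value $(1-|w|^2)^dD_du(w)$ at the origin. As $\sigma$ is rotation invariant, the inner integral in Lemma~\ref{lem:bary} is at least $(d-1)K_d$ times this value. Hence $\int u\,dm_d\ge K_d\int D_du\,d\mu_d$, and so $M_d\le1/K_d$.

Next, let $d=3$. For $s$ in $\HH^3$, let $\xi_1$ and $\xi_2$ be the critical points of the polynomial $(X-s_1)(X-s_2)(X-s_3)$, and set
\[k_w(s)\coloneqq\frac{(\mim w)^2}{(\xi_1-\overline w)^2(\xi_2-\overline w)^2}.\]
The denominator is a polynomial in $s$, and $\mim\xi_k\ge\min_j\mim s_j$ by the Gauss--Lucas theorem. It follows from this and \eqref{eq:triangle} that $U=\sup_w|k_w|$ and $U^\ast=(\xi_1-\xi_2)^{-2}$ satisfy (i) and (ii). We have $U(i\one)=1/16$ and
\[U^\ast(t_1,t_2,0)=\frac{9}{4(t_1^2-t_1t_2+t_2^2)},\]
so that $\beta=3\sqrt3\,\pi$. Lemma~\ref{lem:sup} gives $M_3\ge2\pi/(3\sqrt3)=1/K_3$.

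For general $d$, we take $k_w(s)\coloneqq(\mim w)^{d+1}\prod_j(s_j-\overline w)^{-2}$, and we define both $U$ and $U^\ast$ as $\sup_w|k_w|$. Conditions (i) and (ii) are clear, and
\[U(i\one)=\max_{y>0}\frac{y^{d+1}}{(1+y)^{2d}}=\frac{(d+1)^{d+1}(d-1)^{d-1}}{4^d\,d^{2d}}.\]
To compute $\beta$, note that
\[P(\tau(w),1)=\mim w\qquad\text{and}\qquad P(\tau(w),\tau(x_j))=\frac{(1+x_j^2)\mim w}{|x_j-w|^2}.\]
For $x$ in $\R^d$ with distinct coordinates, the supremum defining $U^\ast(x)$ is therefore attained at $c(x)\coloneqq\tau^{-1}(b(\tau(x),1))$, where $b$ is the barycenter of $d+1$ points. Let $\chi\ge0$ be a Borel function on $\D$. We apply Lemma~\ref{lem:bary} in dimension $d+1$ to the rotation invariant function
\[u(\zeta)=\chi\big(b(\zeta)\overline{\zeta_{d+1}}\big)\prod_{j=1}^{d+1}P(b(\zeta),\zeta_j).\]
On the left, we may fix $\zeta_{d+1}=1$. On the right, the two products cancel by \eqref{eq:cov}. Since $\eta_{d+1}$ is uniformly distributed under $\sigma$, the point $\psi_w(\eta_{d+1})$ has density proportional to $P(w,\cdot)$. After a rotation of $w$, we obtain
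\[\frac1{\pi^d}\int_{\R^d}\chi(\tau(c(x)))\,U^\ast(x)\,dx=d\,K_{d+1}\int_\D\chi(w)\,\frac{P(w,1)\,d\mu(w)}{(1-|w|^2)^2}.\]
In other words, the image of $U^\ast(x)\,dx$ under $c$ is $\pi^{d-1}d\,K_{d+1}/4$ times area measure on $\HH$ weighted by $1/\mim w$. On the other hand, write $x=a\one+r(\theta,0)$ with $|\theta|=1$. Then $U^\ast(x)\,dx=U^\ast(\theta,0)\,d\theta\,da\,dr/r$ and $c(x)=a+r\,c(\theta,0)$, so the image is $\beta$ times the same weighted measure. Thus $\beta=\pi^{d-1}d\,K_{d+1}/4$, and Lemma~\ref{lem:sup} gives the lower bound in \eqref{eq:poly}.

It remains to estimate $K_d$. The continuous function $\rho(z)\coloneqq|z|\sqrt{(4-|z|^2)_+}/(4\pi^2)$ is the density of the image of $\sin^2(\theta_1-\theta_2)\,dm_2$ under $\zeta\mapsto\zeta_1+\zeta_2$. Its Fourier transform is therefore the radial function $(J_0^2-J_2^2)/2$. For $d\ge5$, Fourier inversion gives
\[K_d=2\pi d\int_{\T^{d-2}}\rho(S)\,dm_{d-2}=\frac d2\int_0^\infty J_0(t)^{d-2}\big(J_0(t)^2-J_2(t)^2\big)\,t\,dt.\]
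Near the origin, $\log J_0(t)=-t^2/4-t^4/64+O(t^6)$ and $J_2(t)=O(t^2)$. Laplace's method yields $K_d=1-1/(2d)+O(d^{-2})$. Since $(1+d^{-1})(1-d^{-2})^d=1+O(d^{-2})$, the last assertion follows from \eqref{eq:poly}.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Vector-valued functions}
For functions with values in a general Banach space, we obtain the optimal constant for each exponent, and the threshold at $p=2$ disappears.

\begin{corollary}
Fix $0<p<\infty$. If $E$ is a complex Banach space and $f\colon\D^2\to E$ is analytic, then
\[\int_\D\|f(w,w)\|_E^p\,d\mu(w)\le\frac\pi2\sup_{0<r<1}\int_{\T^2}\|f(r\zeta)\|_E^p\,dm_2(\zeta).\]
If $E=c_0$, then $\pi/2$ cannot be replaced by a smaller constant.
\end{corollary}

\begin{proof}
As $\log\|f\|_E$ is plurisubharmonic, the inequality follows from Lemma~\ref{lem:psh} by dilation. Suppose that it holds for $E=c_0$ with constant $M$. Set
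\[k_w(s)\coloneqq\frac{\mim w}{(s_1-\overline w)(s_2-\overline w)}.\]
By \eqref{eq:triangle}, the pair $U=\sup_w|k_w|$ and $U^\ast(x)=1/|x_1-x_2|$ is admissible, with $U(i,i)=1/4$ and $\beta=2$. Define $g_n$ as in the proof of Lemma~\ref{lem:sup}, test with $f=(g_1^{1/p},\ldots,g_L^{1/p},0,\ldots)$, and let $L\to\infty$. Lemma~\ref{lem:transfer} then gives $M\ge\pi/2$.
\end{proof}

\subsection{Point evaluation in Paley--Wiener spaces}
Let $PW^p$ be the space of entire functions of exponential type at most $\pi$ that lie in $L^p(\R)$, and let $\mathscr C_p$ be the smallest constant such that $|\varphi(0)|^p\le\mathscr C_p\|\varphi\|_p^p$ on $PW^p$. We use three known facts.
\begin{enumerate}
\item[(A)] We have $\mathscr C_1<0.541$ \cite{HB}.
\item[(B)] As $p\to0^+$, the quantity $2\mathscr C_p/p$ tends to a limit less than $1.149$ \cite[Theorem~1.3]{BCOS}.
\item[(C)] For $1<p<\infty$, the extremal function is $\varphi_p(x)=\prod_{n\ge1}(1-x^2/t_n^2)$ with $0<t_1<t_2<\cdots$ \cite{BCOS}, and $t_n=n+1/p-1/2+O(1/n)$ \cite[Theorem~1.1]{BOS}.
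\end{enumerate}

\begin{theorem}\label{thm:pw}
We have $2\mathscr C_p/p\le N_p$ for $0<p<\infty$. The inequality is strict for $1\le p<2$ and for all sufficiently small $p$.
\end{theorem}

\begin{proof}
Let $0<\lambda<1$. Let $\varphi$ be in $PW^p$, let $\psi$ be a Schwartz function with Fourier transform supported in $[-\pi\lambda,\pi\lambda]$, and assume that $\varphi(0)=\psi(0)=1$. The functions
\[F_1(s)\coloneqq e^{i\pi(s_1+s_2)}\varphi(s_1-s_2)\qquad\text{and}\qquad F_2(s)\coloneqq e^{i\pi\lambda(s_1+s_2)}\psi(s_1-s_2)\]
are bounded in $\HH^2$. Set $U\coloneqq(|F_1|^2+\varepsilon^2|F_2|^2)^{p/2}$ and apply Lemma~\ref{lem:gauss} to $U(R\tau^{-1}(z))$. Using \eqref{eq:bdry} and \eqref{eq:diag} and letting $R\to\infty$, we get
\begin{equation}\label{eq:pw}
\int_0^\infty\big(e^{-y}+\varepsilon^2e^{-\lambda y}\big)^{p/2}\,dy\le N_p\int_\R\big(|\varphi|^2+\varepsilon^2|\psi|^2\big)^{p/2}\,dx.
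\end{equation}
The case $\varepsilon=0$ gives $2\mathscr C_p/p\le N_p$. Strictness for $p=1$ and for small $p$ follows from \eqref{eq:main} together with (A) and (B).

Now let $1<p<2$, and take $\varphi=\varphi_p$ and $\lambda<1-p/2$. With $\alpha\coloneqq1/p-1/2$, we compare the product in (C) with
\[\prod_{n\ge1}\Big(1-\frac{x^2}{(n+\alpha)^2}\Big)=\frac{\Gamma(1+\alpha)^2}{\Gamma(1+\alpha+x)\,\Gamma(1+\alpha-x)}.\]
The sum of $|t_n-n-\alpha|/|x-n-\alpha|$, with the term nearest to $x$ omitted, is bounded for $x>0$. The reflection formula and Stirling's formula therefore give
\[|\varphi_p(x)|\ge c\,(1+|x|)^{-2/p}\dist(x,\{\pm t_n\}).\]
Since $p-2>-1$, it follows that $|\varphi_p|^{p-2}|\psi|^2$ is integrable. By concavity of $x^{p/2}$, the right-hand side of \eqref{eq:pw} is at most $N_p/\mathscr C_p+O(\varepsilon^2)$.

On the left-hand side of \eqref{eq:pw}, the integrand is at least $e^{-py/2}$ everywhere, and at least $2^{p/2}e^{-py/2}$ where $e^{-y}\le\varepsilon^{2/(1-\lambda)}$. For $\varepsilon<1$, we conclude that
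\[\frac2p\Big(1+(2^{p/2}-1)\,\varepsilon^{p/(1-\lambda)}\Big)\le\frac{N_p}{\mathscr C_p}+O(\varepsilon^2).\]
Since $p/(1-\lambda)<2$, a sufficiently small $\varepsilon$ shows that $N_p/\mathscr C_p>2/p$.
\end{proof}

\begin{remark}
The lower bound in \eqref{eq:main} is not the true value of $N_p$ near $p=2$ either. It equals $1+\frac12(\log\pi-1)(2-p)+O((2-p)^2)$. Testing $\mathscr C_p$ with $\sin(\pi x)/(\pi x)$ gives $N_p\ge1+(\gamma-\frac12)(2-p)+O((2-p)^2)$, where $\gamma$ is Euler's constant. The two slopes are $0.0723\ldots$ and $0.0772\ldots$, respectively. The exact value of $N_p$ for $0<p<2$ remains open.
\end{remark}

\end{document}
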